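# Node-Disjoint Paths in Grids: Subpolynomial Approximation for Routable Instances and a PCP Barrier to Polynomial Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Node-Disjoint Paths (NDP) problem, the input is an $n$-vertex graph with $k$ pairs of vertices, and the goal is to connect as many pairs as possible by disjoint paths. On square grids, the best published approximation ratio is $\tilde O(n^{1/4})$, and Chuzhoy, Kim and Nimavat proved almost polynomial hardness of approximation.

We show that, up to a small loss, the optimum of every grid instance equals the optimum of a graph partitioning problem with few nested levels. This has two consequences.

First, the hardness comes from choosing which pairs to route. If all pairs can be routed, we route a $2^{-O(\sqrt{\log n\log\log n})}$ fraction of them. For every $\epsilon>0$, we obtain an $n^{\epsilon}$-approximation whenever an $n^{-\delta(\epsilon)}$ fraction can be routed.

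Second, polynomial hardness of NDP in grids would imply polynomial hardness of constraint satisfaction with constant arity. Under $\mathsf P\neq\mathsf{NP}$, the latter is an open consequence of the Sliding Scale Conjecture. A Karp reduction to instances with terminals away from the boundary would prove that conjecture at error $1/n$, for adaptive verifiers.

## 1 Introduction

An instance of NDP consists of an undirected $n$-vertex graph $G$ and a set $\mathcal M$ of $k$ *demand pairs* of vertices. The two vertices of a pair are its *terminals*. A set of pairs is *routable* if they can all be connected by node-disjoint paths, and $\mathsf{OPT}$ is the size of the largest routable set. NDP-Grid is the special case where $G$ is a square grid.

NDP is solvable in polynomial time for constant $k$ [RS95], but is NP-hard even on grids [KvL84]. A greedy algorithm gives an $O(\sqrt n)$-approximation [KS04], and Chuzhoy and Kim [CK15] obtained $\tilde O(n^{1/4})$ for NDP-Grid. Chuzhoy, Kim and Nimavat [CKN18a] proved that NDP-Grid is $2^{\Omega(\log^{1-\epsilon}n)}$-hard to approximate unless $\mathsf{NP}\subseteq\mathsf{RTIME}(n^{\mathrm{poly}\log n})$. Under a stronger assumption, their bound becomes $n^{\Omega(1/(\log\log n)^2)}$. In [CKN18b], they gave a $2^{O(\sqrt{\log n}\log\log n)}$-approximation for the case where all sources lie on the grid boundary.

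Two questions remain. In the hard instances of [CKN18a], only a vanishing fraction of the pairs is ever routable. In wire routing, the classical motivation for the problem, one expects all pairs to be routable. Is that case easier? And what would it take to turn the almost polynomial hardness into polynomial NP-hardness? We answer the first question, and for the second we identify an advance in PCPs that is necessary.

**Other Related Work.** The Sliding Scale Conjecture [BGLR93], at its extreme end, states that NP has PCPs with logarithmic randomness, $O(1)$ queries, a polynomial alphabet, perfect completeness and soundness error $1/\mathrm{poly}(n)$. It implies that Max-CSP of some constant arity is NP-hard to approximate within a polynomial factor. To our knowledge both statements are open; see [Mos19] for a survey. Constantly many queries suffice for error $2^{-\log^{1-\epsilon}n}$ [DFKRS11], and $(\log\log n)^{O(1)}$ queries suffice for polynomially small error [DHK15].

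The reduction of [CKN18a] passes through a one-level partitioning problem, $(r,h)$-Graph Partitioning with Bundles. Its version without bundles was related to Densest $k$-Subgraph in [CDGT23]. These results embed partitioning problems into NDP-Grid, but do not reduce NDP-Grid to them. The question of when hardness of approximation implies a PCP was studied for Max-Clique in [BGS98].

**Our Results and Techniques.** Our first two theorems are algorithmic. They allow the terminals to lie anywhere in the grid.

**Theorem 1.1.** *There is an efficient deterministic algorithm that, given an instance of NDP-Grid in which all $k$ pairs are routable, routes $k/2^{O(\sqrt{\log n\log\log n})}$ of them.*

**Theorem 1.2.** *For every $\epsilon>0$ there are $\delta>0$ and an efficient randomized algorithm that, with high probability, routes at least $\mathsf{OPT}/n^{\epsilon}$ pairs on every instance of NDP-Grid with $\mathsf{OPT}\ge k/n^{\delta}$.*

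The next two theorems concern hardness. The first applies to every kind of reduction, including Cook reductions such as that of [CKN18a].

**Theorem 1.3.** *Suppose that, for every constant arity and every $\epsilon>0$, Max-CSP has an efficient $N^{\epsilon}$-approximation, where $N$ is the instance size. Then NDP-Grid has an efficient $n^{\epsilon}$-approximation for every $\epsilon>0$.*

**Theorem 1.4.** *Fix $c>0$. Consider instances of NDP-Grid given together with an integer $K$, in which every pair has a terminal at distance at least $K$ from the grid boundary. The problem of distinguishing $\mathsf{OPT}\ge K$ from $\mathsf{OPT}<K/n^c$ has a PCP with $O(\log n)$ random bits, $O(1)$ adaptive queries, alphabet size $n^{O(1)}$, perfect completeness and soundness error $1/n$.*

Thus, if this problem is NP-hard under a Karp reduction that does not shrink its input, then all of NP has such PCPs. The instances of [CKN18a] satisfy the distance condition.

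We do not decide whether NDP-Grid is polynomially hard, and we do not improve the approximation ratio on unrestricted instances. Our proofs are specific to grids.

All four theorems follow from one structure theorem. Tile the grid with square cells at a few geometrically increasing scales. At each scale, form the graph whose vertices are the cells and whose edges are the selected pairs. Roughly, a set of pairs is routable if and only if, at every scale, each connected component of this graph has no more edges than the side length of a cell. Terminals near the boundary add an ordering constraint.

The condition is robust: if it is violated by a factor $\lambda$ at all scales at once, we can restore it by losing a single factor $\lambda$. For this reason, constantly many scales determine $\mathsf{OPT}$ within $n^{\epsilon}$, and the arity in Theorem 1.3 is constant.

Several ingredients come from earlier work. The use of drawings and balanced cuts to partition a routed set is from [CKN18a], where it is applied at one scale. Recursive snake-like routing through nested squares is from [CKN18b], which builds on [CS78, CK15] and treats the case where the sources lie on the boundary. The proof of Theorem 1.2 uses a pigeonhole argument over random-walk lengths, in the spirit of [ABS15, Ste10], and min-hash sampling [Bro97].

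**Organization.** Section 2 contains preliminaries. Section 3 defines the partitioning problem and states the structure theorem. Section 4 derives Theorems 1.1–1.4 from it, and Section 5 proves it. One lemma is proved in the Appendix.

## 2 Preliminaries

Logarithms are to base 2. We assume that $n$ exceeds a sufficiently large constant, since smaller instances can be solved exactly.

**Grid Graphs.** We let $G$ be the $L\times L$ grid, so $n=L^2$ and $k\le n^2$. Distances are measured in the $\ell_\infty$ norm.

**Observation 2.1.** *In a sub-grid with at least $w$ rows and at least $w$ columns, any $w$ vertices of the left side can be joined to any $w$ vertices of the right side by disjoint paths, in top-to-bottom order.*

*Proof.* Deleting fewer than $w$ vertices leaves intact a column, the row of some chosen left vertex, and the row of some chosen right vertex. Menger's theorem gives the paths, and planarity gives their order. ∎

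**Cells.** Let $m$ be an odd integer with $100\log n\le m\le n$, and let $q$ be the least integer with $m^q\ge L$. For $j\ge0$, put
$$h_j=m^j,\qquad \ell_j=m^{j+2}.$$
All exponents written $m^{O(1)}$ are absolute constants.

A *shift* $\sigma\in\{0,\dots,\ell_q-1\}^2$ defines, for $0\le j\le q$, a tiling of $\mathbb Z^2$ by $\ell_j\times\ell_j$ squares, one of which has its corner at $\sigma$. These are the *level-$j$ cells*. For $j\ge1$, a level-$j$ cell consists of $m\times m$ *children* of level $j-1$. Cells of level $-1$ are single vertices.

A vertex is *padded* if, for each $0\le j\le q$, it avoids the first and last $4h_{j+1}$ rows and columns of its level-$j$ cell. A pair is padded if both its terminals are. Under a random shift, a pair fails to be padded with probability at most $32(q+1)/m\le1/2$. There are only polynomially many shifts.

**Balanced Cuts.** A cut is *$\beta$-balanced* if each side carries at least a $\beta$ fraction of the total degree. We use two known results.

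**Theorem 2.2** ([CKN18a, Section 5.3]). *Let $H$ be a graph with $\mu$ edges and maximum degree at most $d$, drawn in the plane with at most $\alpha\mu d$ crossings, where $\alpha>1$ and $\mu>2^{20}\alpha d$. Then $H$ has a cut of value at most $64\sqrt{8\alpha\mu d}$ with at least $\mu/32$ edges inside each side.*

**Theorem 2.3** ([LR99]). *If a multigraph $H$ has a $1/32$-balanced cut of value $v$, then a $1/64$-balanced cut of value $O(v\log|V(H)|)$ can be found efficiently.*

**Corollary 2.4.** *Let $\Gamma$ be a multigraph with at most $n^2$ edges and maximum degree $O(\ell)$. Suppose that each subgraph with $\mu$ edges has a drawing with $O(\ell\mu)$ crossings. Without being given the drawings, we can efficiently select at least half of the edges so that each resulting component has at most $P\ell$ edges, where $P=O(\log^4n)$.*

*Proof.* Let $P=C\log^4n$ for a large constant $C$, and consider a piece with $\mu>P\ell$ edges. Applying Theorem 2.2 after subdividing every edge shows that the piece has a $1/32$-balanced cut of value $O(\sqrt{\ell\mu})$. Theorem 2.3 then splits it, discarding an $O(\log n/\sqrt P)$ fraction of its edges. Recurse on both sides. The recursion has depth $O(\log n)$, so for large $C$ at most half of the edges are discarded. ∎

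**Max-CSP.** An instance consists of variables over a finite alphabet and of constraints, each involving a bounded number (the *arity*) of variables. The goal is to satisfy as many constraints as possible. The size $N$ is the number of variables, plus the number of constraints, plus the alphabet size.

## 3 The Nested Partitioning Problem

We first split the input into independent sub-instances. We then define the partitioning problem associated with each of them.

### 3.1 Sub-Instances

A pair is *short* if its terminals are at distance less than $100\ell_0$, and *long* otherwise.

**Observation 3.1.** *A greedy algorithm is an $O(\ell_0^2)$-approximation for the short pairs.*

*Proof.* Route any short pair along a shortest path, discard the pairs whose first terminal is within distance $200\ell_0$ of its first terminal, and repeat. The paths are disjoint, and each step discards $O(\ell_0^2)$ pairs of any routable set. ∎

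Fix a shift, and consider a long padded pair. Its *rank* is the integer $r\ge 0$ for which the distance between its terminals lies in $[100\ell_r,100\ell_{r+1})$. Note that $r<q$ and $L\ge100\ell_r$.

The *clearance* of a terminal is the largest $j$ with $0\le j\le r$ such that its level-$j$ cell and the eight surrounding level-$j$ cells all lie in $G$. If there is no such $j$, the clearance is $-1$. Call the terminals the *source* and the *sink*, so that their clearances $a$ and $b$ satisfy $a\le b$. Let $B$ and $B'$ be their level-$r$ cells.

If $a<r$, the source is within distance $2\ell_{a+1}$ of some side of $G$. Fix one such side. The *lane* of the source is the line of level-$a$ cells that contains the source and is parallel to this side. If $b<r$, define the side and the lane of the sink in the same way.

A *sub-instance* is the set of all long padded pairs that share the same $r,B,B',a,b$, sides and lanes. For given $r$ and $B$ there are $m^{O(1)}$ sub-instances.

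Call two sub-instances of equal rank $r$ *close* if their source cells $B$ are within distance $1000\ell_{r+1}$. Each sub-instance is close to $m^{O(1)}$ others, and there are at most $q\le m$ ranks. Greedy coloring therefore divides the sub-instances into $m^{O(1)}$ *classes*, each consisting of sub-instances of one rank, no two of them close.

### 3.2 Tiles and Plans

Fix a sub-instance. If $a<r$, the *source units* are the level-$(a+1)$ cells of $B$ that meet the source lane. They are numbered $0,1,\dots$ in clockwise order along the boundary of $G$. If $a=r$, the only source unit is $B$. *Sink units* are defined in the same way from $b$ and $B'$, but are numbered counterclockwise.

A *tile* consists of an interval of source units and an interval of sink units. Its pairs are those with both terminals in these intervals. A sequence of tiles is *monotone* if, on both sides, the intervals are disjoint and increasing.

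A *profile* is a sequence $\rho_{a+1}\le\dots\le\rho_b$ of powers of two, each at most $L$. It is empty if $a=b$. For $a<j\le b$, a *level-$j$ block* is a set of $\rho_j$ consecutive source units, starting at a multiple of $\rho_j$.

For $0\le j\le b$ we define *level-$j$ boxes*. The sink boxes are the level-$j$ cells. The source boxes are the level-$j$ cells if $j\le a$, and the level-$j$ blocks if $j>a$. For a set $X$ of pairs, let $\Gamma_j(X)$ be the bipartite multigraph with one edge for each pair of $X$, joining its two level-$j$ boxes.

**Definition.** Given a tile, a profile and an integer $\lambda\ge1$, a set $X$ of pairs of the tile is *$\lambda$-clustered* if:

- $|X|\le\lambda h_{b+1}$;
- for $0\le j\le b$, each component of $\Gamma_j(X)$ has at most $\lambda h_j$ edges; and
- for $a<j\le b$, each component of $\Gamma_j(X)$ contains only one source box.

A *$\lambda$-plan* is a monotone sequence of tiles, each with a profile and a $\lambda$-clustered set. Its *value* is the total size of these sets.

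Each of the three conditions is preserved when passing to a subset of $X$. When the terminals are far from the boundary, we have $a=b=r$, there is a single tile, and only the first two conditions remain.

The boxes of each level refine those of the next level, so the components are nested. Hence $X$ has an ordering in which every component of every $\Gamma_j(X)$ is contiguous. We call such an ordering *nested*.

**Observation 3.2.** *Given a $\lambda$-clustered set $X$, we can efficiently find a $1$-clustered subset of size at least $|X|/\lambda$.*

*Proof.* Keep every $\lambda$th pair in a nested ordering, starting with the first. A contiguous range of at most $\lambda h_j$ pairs retains at most $h_j$ of them. ∎

The following structure theorem is proved in Section 5.

**Theorem 3.3.** *For every sub-instance the following hold, with $\Lambda=(\log n)^{O(q)}$.*

1. *Given a routable subset $X$, but not its routing, we can efficiently compute an $m^7$-plan of value at least $|X|/\Lambda$. If $b=r$ or $|X|\le2\ell_{b+1}$, the plan has a single tile, consisting of all units.*
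2. *Given a $1$-plan, we can efficiently route all its pairs by disjoint paths that stay within distance $200\ell_{r+1}$ of $B$.*

By the second part, $1$-plans for all sub-instances of one class can be routed simultaneously.

## 4 Proofs of the Main Results

### 4.1 Proof of Theorem 1.1

Choose $m=\Theta(2^{\sqrt{\log n\log\log n}})$, so that $q=O(\sqrt{\log n/\log\log n})$. If at least half of the pairs are short, use Observation 3.1.

Otherwise, choose a shift under which at least $k/4$ pairs are long and padded, and choose the class containing the most pairs. Every sub-instance is routable. Apply Theorem 3.3(1), Observation 3.2 and Theorem 3.3(2) to each sub-instance of the class. The total loss is $m^{O(1)}\Lambda=2^{O(\sqrt{\log n\log\log n})}$. ∎

### 4.2 Reduction to a Single Tile

For the remaining theorems, let $m=\Theta(n^\gamma)$ for a small constant $\gamma>0$. Then $q=O(1/\gamma)$ is a constant, $\Lambda$ is polylogarithmic, and there are polylogarithmically many profiles.

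Suppose we have a *solver* that, given a tile and a profile, returns a $1$-clustered set. For every shift and sub-instance, run the solver on all tiles and profiles. Find the monotone sequence of tiles with the largest total by dynamic programming, and route the best class. Return the best routing found over all shifts, or the greedy routing of the short pairs if that is larger.

Fix an optimal routable set. If at least half of its pairs are short, the ratio is $m^{O(1)}$. Otherwise, under some shift, at least $\mathsf{OPT}/4$ of its pairs are long and padded. Apply Theorem 3.3(1) to these pairs in every sub-instance. This yields *reference tiles* with profiles. Their sets of pairs $\mathcal N_u$ are disjoint, and they have $m^7$-clustered subsets $F_u\subseteq\mathcal N_u$ with
$$\sum_u|F_u|\ge \frac{\mathsf{OPT}}{4\Lambda}.\tag{1}$$
If the solver returns sets of total size $V$ on the reference tiles, then the algorithm routes at least $V/m^{O(1)}$ pairs.

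### 4.3 Proof of Theorem 1.2

The solver uses the following lemma, proved in the Appendix.

**Lemma 4.1.** *Let $\Gamma$ be a bipartite multigraph with at most $n^2$ edges, let $h,\tau\ge1$ be integers, and let $0<\beta\le1$. For a suitable absolute constant $C$, put*
$$\Psi=C\tau\log^2n\cdot(4/\beta)^{\tau+1}n^{8/\tau}.$$
*There is an efficient randomized algorithm that outputs an edge set $X$ whose components have at most $\Psi h$ edges each, with the following guarantee. If $F$ is an edge set with $|F|\ge\beta|E(\Gamma)|$ whose components have at most $h$ edges each, then $\mathbf E|X\cap F|\ge|F|/\Psi$.*

*The same holds if we require, of both $F$ and $X$, that each component contain only one left vertex.*

Set $\eta_0=2\delta$ and $\eta_{i+1}=13\sqrt{\eta_i}$. Choose $\delta$ small enough that $(q+1)\eta_{q+1}\le\gamma$.

Since $\sum_u|\mathcal N_u|\le k\le n^\delta\,\mathsf{OPT}$, the reference tiles with $|F_u|<n^{-\eta_0}|\mathcal N_u|$ contribute at most $\mathsf{OPT}/n^{\delta}$ to (1). This is less than half of the sum. Consider any other reference tile, and drop the index $u$.

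The solver starts from $X=\mathcal N$ and processes the levels $j=0,\dots,b$. At level $j$, it replaces $X$ by the output of Lemma 4.1 on $\Gamma_j(X)$, with
$$h=m^7h_j,\qquad\beta=n^{-\eta_j},\qquad\tau=\lceil\eta_j^{-1/2}\rceil.$$
When $j>a$, it uses the second version of the lemma, with the source boxes on the left. For these parameters, $2\Psi\le n^{12\sqrt{\eta_j}}$.

Suppose that $|X\cap F|\ge n^{-\eta_j}|\mathcal N|$ before level $j$, as is the case for $j=0$. Then the lemma applies to the edge set $X\cap F$. With probability at least $1/(2\Psi)$, at least a $1/(2\Psi)$ fraction of this set survives. In that case $|X\cap F|\ge n^{-\eta_{j+1}}|\mathcal N|$ after level $j$.

All levels succeed with probability at least $n^{-\gamma}$, and then $|X|\ge|F|/n^\gamma$. Moreover, $|X|\le|\mathcal N|\le n^{\eta_0}m^7h_{b+1}$, so $X$ is $\lceil m^7n^\gamma\rceil$-clustered.

The solver repeats this procedure $n$ times, keeps the largest outcome that is $\lceil m^7n^\gamma\rceil$-clustered, and applies Observation 3.2. With high probability it returns at least $|F|/n^{O(\gamma)}$ pairs on every tile considered above. By Section 4.2 the ratio is $n^{O(\gamma)}$, which is at most $n^{\epsilon}$ for small enough $\gamma$. ∎

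### 4.4 Proof of Theorem 1.3

Fix a tile and a profile. We define a CSP with a variable $z_p$ for each *position* $p\in\{1,\dots,h_{b+1}\}$, and a variable $x_S$ for each box $S$ of each level that contains a terminal.

For each pair $d$ of the tile and each position $p$, there is one constraint $C(d,p)$. It requires that $z_p=d$. It also requires that, for each $0\le j\le b$, the level-$j$ source box $S$ and sink box $S'$ of $d$ satisfy
$$p-h_j<x_S\le p,\qquad x_{S'}=\begin{cases}x_S&\text{if }j\le a,\\ S&\text{if }j>a.\end{cases}$$
The arity is at most $2q+1$. Since $h_{b+1}\le L$, the size is $O(n^3)$.

**Claim 4.2.** *Every $1$-clustered set $X$ yields an assignment that satisfies a constraint $C(d,p)$ for each $d\in X$. Conversely, under any assignment, the satisfied constraints involve distinct pairs, and these pairs form a $1$-clustered set.*

*Proof.* Given $X$, let $z_p$ be the $p$th pair of a nested ordering. For a source box $S$, let $x_S$ be the first position of its component. For a sink box, use the same value if $j\le a$, and use the unique source box of its component if $j>a$.

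Conversely, the condition on $z_p$ allows at most one satisfied constraint per position. The condition at level $0$ forces $x_S=p$, and so allows at most one satisfied constraint per pair. (If $b=-1$, there is only one position.) For $j\le a$, all boxes of a component have the same value $x$. For $j>a$, a component has only one source box $S$, and we put $x=x_S$. In either case, the pairs of the component occupy distinct positions in $[x,x+h_j)$. ∎

Use an $N^\gamma$-approximation for arity $2q+1$ as the solver. By Observation 3.2 and Claim 4.2, it returns at least $|F_u|/n^{O(\gamma)}$ pairs on every reference tile. Section 4.2 then gives an $n^{O(\gamma)}$-approximation for NDP-Grid. ∎

### 4.5 Proof of Theorem 1.4

Take $\gamma$ sufficiently small compared with $c$. Let $K'\ge1$ be the least power of two that is at least $K/n^{c/2}$. The verifier first runs the greedy algorithm on the short pairs, and accepts if it routes at least $K/n^c$ of them. This never happens on a no-instance.

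Otherwise, it expects a proof containing:

- a shift and a class;
- a list of $K'$ triples, each consisting of a sub-instance, a pair $d$ and a position $p$; and
- for each sub-instance, a profile and an assignment to the CSP of the tile consisting of all units. Each variable $z_p$ also records an index into the list.

The verifier reads the shift and the class, a random triple with index $i$, and the profile of that triple's sub-instance. It checks that the sub-instance belongs to the class and contains $d$. It then checks that $C(d,p)$ holds and that $z_p$ records $i$. This takes $O(q)$ queries of $O(\log n)$ bits each.

*Completeness.* Fix a routable set of exactly $K$ pairs. As the greedy algorithm did not accept, at most half of them are short. So, under some shift, at least $K/4$ are long and padded.

In a sub-instance with $b<r$, both terminals of each pair are within distance $2\ell_{b+1}$ of the boundary, so $K\le2\ell_{b+1}$. Theorem 3.3(1) therefore uses a single tile in every sub-instance. By Observation 3.2, some class has $1$-clustered sets of total size at least $K/(m^{O(1)}\Lambda)$, and hence at least $K'$. Claim 4.2 gives a proof that is always accepted.

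*Soundness.* Distinct accepted indices correspond to distinct satisfied constraints, all within one class. By Claim 4.2 and Theorem 3.3(2), their pairs are distinct and routable. The acceptance probability on a no-instance is thus at most $\mathsf{OPT}/K'<n^{-c/2}$. Repeating the test $\lceil2/c\rceil$ times gives error $1/n$. ∎

## 5 Proof of the Structure Theorem

Throughout this section the sub-instance is fixed. The cells $B$ and $B'$ are at distance at least $98\ell_r$, so a cell of level at most $r$ contains at most one terminal of any pair.

### 5.1 From Partitioning to Routing

We prove Theorem 3.3(2). The main step sends many parallel paths through one cell, so that each of them visits its own terminal.

**Lemma 5.1.** *Let $Q\subseteq G$ be a level-$j$ cell with $0\le j\le r$, and let $d_1,\dots,d_w$ be a sequence of pairs of the sub-instance with $w\le h_{j+1}$. Suppose that, for each $0\le i\le j$ and each level-$i$ cell in $Q$, the pairs with a terminal in that cell lie among $h_i$ consecutive entries of the sequence.*

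*Then any $w$ vertices of the left side of $Q$ can be joined to any $w$ vertices of its right side by disjoint paths $P_1,\dots,P_w$ in $Q$, in top-to-bottom order, so that $P_x$ visits the terminal of $d_x$ whenever that terminal lies in $Q$. The paths can be found efficiently.*

*Proof.* We use induction on $j$. Let $D$ be a range of at most $h_j$ consecutive entries that contains all pairs with a terminal in $Q$. Let $Q^-$ be $Q$ without its first and last $3h_{j+1}$ rows and columns. By padding, all these terminals lie in $Q^-$. We first route $D$ across $Q^-$, from left to right and in order.

If $j=0$, then $|D|\le1$ and one horizontal path suffices.

If $j\ge1$, then $Q^-$ consists of $(m-6)\times(m-6)$ children. By padding, its first and last columns of children contain no terminals. Traverse the rows of children in serpentine order. Cross each child outside these two columns by induction, using the sequence $D$ on left-to-right rows and its reverse on right-to-left rows. In the two empty columns, join consecutive rows by nested U-turns; these fit because $|D|\le h_j\le\ell_{j-1}$. Since $m-6$ is odd, the paths end on the right side of $Q^-$ in their original order.

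Route the entries before $D$ horizontally above $Q^-$, and those after $D$ horizontally below $Q^-$. Finally, apply Observation 2.1 in the first and last $3h_{j+1}$ columns of $Q$ to reach the prescribed endpoints. ∎

**Ordering the Pairs.** Consider a $1$-plan, and list its pairs tile by tile. If $a=b$, use a nested ordering within each tile. If $a<b$, sort the pairs of a tile by their level-$(a+1)$ blocks, and within each block make the components of $\Gamma_0,\dots,\Gamma_a$ contiguous. This is possible because each of these components lies in a component of $\Gamma_{a+1}$, which has only one block. Let $d_1,\dots,d_K$ be the resulting list.

For $j\le a$, the pairs meeting a level-$j$ cell lie in one component of $\Gamma_j$, and so among $h_j$ consecutive entries. For $a<j\le b$, the pairs with their sink in a level-$j$ cell have their sources in one level-$j$ block. Within their tile, the pairs of that block are consecutive and number at most $h_j$. The hypothesis of Lemma 5.1 therefore holds for source cells up to level $a$ and for sink cells up to level $b$.

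A *sink bundle* is the set of pairs of the plan in one tile. A *source bundle* is the same if $a=b$; if $a<b$, it is the set of pairs in one tile and one level-$(a+1)$ block. Source bundles have at most $h_{a+1}$ pairs, and sink bundles have at most $h_{b+1}$. On each side, the bundles are consecutive in the list and occupy disjoint, increasing intervals of units.

There is one sink unit if $b=r$, and there are $\ell_r/\ell_{b+1}$ otherwise. In both cases $K\le\ell_r/m$.

**Leaving the Cells.** We construct disjoint paths in $B\cap G$ from the sources to one side of $B$, beyond which $G$ extends for at least $10\ell_r$. We arrange that a traveler leaving $B$ sees the paths of $d_1,\dots,d_K$ from right to left.

If $a=r$, there is a single source bundle. Apply Lemma 5.1 to $B$, heading towards the farther of the left and right sides of $G$. Reverse the list if needed to obtain the required order.

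If $a<r$, rotate the grid so that the chosen side is the bottom. The clockwise order of the units then runs from right to left. We treat each source bundle separately.

- If $a=-1$, the bundle is a single pair, and its path goes straight up from the source.
- If $a\ge0$, apply Lemma 5.1 to each cell of the lane, from the leftmost to the rightmost cell that contains a source of the bundle. Then turn the paths upward, by nested turns, in the next cell of the lane. By the definition of clearance, this cell lies in $G$. By padding, it lies in the same unit as the preceding cell. We can prescribe the order of the paths after the turn, since Lemma 5.1 applies equally to the reversed sequence.

Continue all paths straight up to the top of $B$. Different bundles use the columns of different units, so their paths are disjoint and appear in the required order. Truncate each path so that it starts at its source.

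Apply the same construction in $B'$. Because the sink units are numbered counterclockwise, we can arrange that a traveler *entering* $B'$ sees the paths of $d_1,\dots,d_K$ from right to left.

**Joining the Two Sides.** Use Observation 2.1 to gather the paths onto $K$ consecutive tracks just outside $B$, and do the same just outside $B'$. The two cells are at least $98\ell_r$ apart, and $K\le\ell_r/m$. We can therefore join the two sets of tracks by $K$ parallel copies of a rectilinear curve with $O(1)$ bends. The copies lie in $G$, avoid both cells, and stay within distance $20\ell_r$ of the smallest rectangle containing $B\cup B'$.

Parallel copies keep their right-to-left order, so each source is joined to its own sink. All paths stay within distance $200\ell_{r+1}$ of $B$. ∎

### 5.2 From Routing to Partitioning

We prove Theorem 3.3(1). Fix a routing of $X$, which is used only in the analysis. For $0\le j\le r$, every path with a terminal in a level-$j$ cell must leave that cell. Hence
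$$\text{each level-}j\text{ cell contains at most }4\ell_j\text{ terminals of }X.\tag{2}$$

**Lemma 5.2.** *Let $Y\subseteq X$ and $0\le j\le b$. Let $\Gamma$ be the bipartite multigraph with one edge for each pair of $Y$, whose sink-side vertices are the level-$j$ cells, and whose source-side vertices are:*

- *the level-$j$ cells, if $j\le a$;*
- *any given disjoint intervals of source units that cover the sources of $Y$ and contain at most $12\ell_j$ of them each, if $j>a$.*

*Then $\Gamma$ satisfies the hypothesis of Corollary 2.4 with $\ell=\ell_j$.*

*Proof.* The degree bound follows from (2). Represent each cell by a generic point inside it, and join that point to the terminals in the cell by straight *spokes*.

Represent each interval of units by a point just outside $G$, opposite the interval. The spoke from a source in the interval runs almost perpendicularly to the chosen side of $G$, and then continues to this point. Its part inside $G$ has length $O(\ell_{a+1})=O(\ell_j)$.

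Draw each edge of $\Gamma$ as its routing path together with its two spokes, removing any loops. The routing paths are disjoint, and so are spokes of different vertices. Each spoke crosses $O(\ell_j)$ grid edges, each of which lies on at most one path. It also crosses $O(\ell_j)$ spokes of its own vertex. Any $\mu$ edges are therefore drawn with $O(\ell_j\mu)$ crossings. ∎

**Step 1 [Choosing the tiles].** We find a monotone sequence of tiles and retain at least $|X|/4$ pairs in them, with $O(\ell_{b+1})$ pairs in each tile. If $b=r$ or $|X|\le2\ell_{b+1}$, we take the single tile consisting of all units; when $b=r$, the size bound follows from (2).

Otherwise, both terminals of every pair are within distance $2\ell_{b+1}$ of their chosen sides. Extend each path at both ends to the boundary of a square slightly larger than $G$. Use segments that are perpendicular to the chosen sides, up to a fixed tiny tilt. These segments are mutually disjoint, and each crosses $O(\ell_{b+1})$ paths.

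The source ends and the sink ends lie in two disjoint arcs of the boundary. Number the pairs in two ways: clockwise by their source ends, and counterclockwise by their sink ends. Both numberings can be computed without the routing.

If two pairs are ordered differently by the two numberings, then their ends alternate on the boundary, so their extended paths intersect. There are thus $O(\ell_{b+1}|X|)$ inversions. It follows that, for an absolute constant $C$, at least half of the pairs have their two numbers within $C\ell_{b+1}$ of each other. Call these pairs *good*.

Cut the source numbering into consecutive ranges of length $(2C+5)\ell_{b+1}$. Keep the good pairs of all odd ranges or of all even ranges, whichever are more numerous. Two kept pairs from different ranges appear in the same order in both numberings, more than $5\ell_{b+1}$ apart in each. By (2), they share neither a source unit nor a sink unit. The smallest tiles containing the kept pairs of each range therefore form a monotone sequence.

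We now treat each tile separately. The first condition for being $m^7$-clustered already holds. We establish the other two level by level, and later deletions preserve what has been established.

**Step 2 [Levels $j=b,\dots,a+1$].** We process these levels in decreasing order. Before level $j$, the remaining pairs have their sources in level-$(j+1)$ blocks, and no level-$(j+1)$ sink cell is shared by two blocks. For $j=b$, the source interval of the tile plays the role of the only block.

Let $Y$ be the set of remaining pairs of one such block. If $|Y|<4\ell_j$, regard the whole block as one *group*.

Otherwise, split its units greedily into intervals, called groups, each holding between $4\ell_j$ and $12\ell_j$ pairs. This is possible because, by (2), a unit holds at most $4\ell_{a+1}\le4\ell_j$ pairs. By Lemma 5.2 and Corollary 2.4, we can keep $|Y|/2$ pairs so that each component of the graph between groups and level-$j$ sink cells has at most $P\ell_j$ edges.

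Call a group *rich* if it retains at least $\ell_j$ pairs. There are at most $|Y|/(4\ell_j)$ groups, so the rich ones retain at least $|Y|/4$ pairs in total. Each component has at most $P$ rich groups, and we keep only the largest. At least $|Y|/(4P)$ pairs remain, and no level-$j$ sink cell is shared by two groups.

Next, split each group into $O(\log n)$ dyadic intervals of units, and keep only the interval with the most pairs. Among the $O(\log n)$ possible lengths, let $\rho_j$ be the one that accounts for the most pairs in the whole tile. Discard the intervals of all other lengths.

The surviving intervals are level-$j$ blocks. For $j<b$, each lies inside a level-$(j+1)$ block, so $\rho_j\le\rho_{j+1}$. Every component of $\Gamma_j$ now has one source box and at most $12\ell_j$ edges. The loss at this level is a factor $O(P\log^2n)$.

**Step 3 [Levels $j=a,\dots,0$].** Apply Lemma 5.2 and Corollary 2.4 directly to $\Gamma_j$. We lose at most a factor $2$, and each component then has at most $P\ell_j$ edges.

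Since $m\ge100\log n$, both $12\ell_j$ and $P\ell_j$ are at most $m^7h_j$. We have obtained an $m^7$-plan, and the total loss is $(\log n)^{O(q)}$. ∎

## Appendix: Proof of Lemma 4.1

We may assume that $h\le n^2$. Write $\deg$ and $\deg_F$ for degrees in $\Gamma$ and in $F$, and put $\mathrm{vol}(U)=\sum_{v\in U}\deg(v)$.

**The Second Version.** Delete the left vertices of degree more than $4h/\beta$. There are at most $|F|/(4h)$ of them, so at least $3|F|/4$ edges of $F$ remain.

Each right vertex now picks a uniformly random remaining edge incident to it, and keeps only its edges to that left vertex. The resulting components are stars with at most $4h/\beta$ edges.

All edges of $F$ at a right vertex lead to the same left vertex. With degrees measured after the deletion, the Cauchy–Schwarz inequality gives
$$\mathbf E|X\cap F|\ge\sum_{v\text{ right}}\frac{\deg_F(v)^2}{\deg(v)}\ge\frac{(3|F|/4)^2}{|E(\Gamma)|}\ge\frac{\beta|F|}2 .$$

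**The First Version: Algorithm.** Let $G_t(u,x)$ be the probability that a $t$-step random walk in $\Gamma$ from $u$ ends at $x$, divided by $\deg(x)$. This function is symmetric, and $\sum_xG_t(u,x)\deg(x)=1$.

Put $\kappa=2^9(2h)^{4/\tau}$. Choose uniformly at random an integer $t\in[1,\tau]$, a power of two $\theta\in[1/(16h\kappa),1]$, and one of the two sides of $\Gamma$. Put $\theta'=(\beta/4)^{\tau+1}\theta$. For $u$ on the chosen side and $v$ on the other side, define
$$U(u)=\{x:G_t(u,x)\ge\theta'\},\qquad U(v)=\{x:G_{t-1}(v,x)\ge\theta'\}.$$
Each of these sets has volume at most $1/\theta'$.

Order the non-isolated vertices by sampling without replacement, with probabilities proportional to their degrees. The *center* of a vertex $u$ is the first element of $U(u)$ in this order, if $U(u)$ is nonempty. Let $X$ consist of the edges whose two ends have the same center.

All vertices of a component of $X$ share one center $x$. Each edge of the component has an end $u$ with $G_t(x,u)\ge\theta'$, so the component has at most $1/\theta'\le\Psi h$ edges. Moreover, for any edge $uv$,
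$$\Pr[uv\in X\mid t,\theta,\text{side}]\ \ge\ \tfrac12\,\theta'\,\mathrm{vol}(U(u)\cap U(v)).\tag{3}$$

**The First Version: Analysis.** While some vertex $v$ has $0<\deg_F(v)<(\beta/4)\deg(v)$, delete its edges from $F$. This removes at most half of $F$.

Define $g_t$ from the walk in $F$, as $G_t$ was defined from the walk in $\Gamma$. Comparing the two walks step by step gives
$$G_t\ge(\beta/4)^{t+1}g_t.\tag{4}$$

Let $W_0,W_1,\dots$ be the stationary random walk in $F$, and put $A_t=\mathbf E\log(1/g_t(W_0,W_t))$. Each component of $F$ has total degree at most $2h$, so
$$\mathbf E\,[1/g_t(W_0,W_t)]\le2h.\tag{5}$$
As $g_t\le1$, it follows that $0\le A_t\le\log(2h)$. Fix $t\in[1,\tau]$ with $A_t-A_{t-1}\le\log(2h)/\tau$, and put
$$Z=\log\frac{g_{t-1}(W_1,W_t)}{g_t(W_0,W_t)}.$$

By stationarity, $\mathbf EZ=A_t-A_{t-1}$. Conditioning on $W_0$ and $W_1$ and summing over $W_t$ shows that $\mathbf E\,2^{-Z}\le1$. The negative part of $Z$ is at most $2^{-Z}$, so $\mathbf E|Z|\le\log(2h)/\tau+2$.

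By Markov's inequality and (5), with probability at least $5/8$ we have both $|Z|\le4\log(2h)/\tau+8$ and $g_t(W_0,W_t)\ge1/(16h)$. In that case, $g_t(W_0,W_t)$ and $g_{t-1}(W_1,W_t)$ both lie in $[\theta,\kappa\theta]$ for one of the $O(\log n)$ allowed values of $\theta$.

We can therefore fix $\theta$ and a side so that the following event $\mathcal E$ has probability $\Omega(1/\log n)$: both values lie in $[\theta,\kappa\theta]$, and $W_0$ is on the fixed side.

Consider an edge $uv\in F$ with $u$ on this side, and condition on $(W_0,W_1)=(u,v)$. If $\mathcal E$ holds with $W_t=x$, then $x\in U(u)\cap U(v)$ by (4). Each such $x$ has conditional probability $g_{t-1}(v,x)\deg_F(x)\le\kappa\theta\deg(x)$. Hence
$$\Pr[\mathcal E\mid W_0=u,\ W_1=v]\le\kappa\theta\,\mathrm{vol}(U(u)\cap U(v)).$$

Combine this with (3) and sum over the edges of $F$. If the algorithm chose this $t$, $\theta$ and side, then
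$$\mathbf E|X\cap F|=\Omega\!\left(\frac{(\beta/4)^{\tau+1}}{\kappa\log n}\,|F|\right).$$
It makes this choice with probability $\Omega(1/(\tau\log n))$, and $\kappa=O(n^{8/\tau})$. The lemma follows. ∎
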